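\documentclass[oribibl]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\let\doendproof\endproof
\renewcommand\endproof{\hfill$\qed$\doendproof}

\newcommand{\Area}{\operatorname{area}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\SymDiff}{\mathbin{\triangle}}

\begin{document}

\title{An Algorithm for Dissecting One Polygon\\into Another with Two Pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
We prove that it is decidable whether one simple polygon can be cut into two pieces that reassemble into another, even if the cut may be curved and the pieces may be rotated and flipped.
For $n$ vertices on a $W \times W$ grid, the algorithm takes $(nW)^{O(1)}$ time and returns a dissection if there is one.
For polyominoes, this is polynomial in the perimeter.
\end{abstract}

\section{Introduction}

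A \emph{dissection} cuts one shape into pieces and rearranges them to form a second shape.
By the Wallace-Bolyai-Gerwien theorem, any two polygons of equal area have a dissection, and the search for dissections with few pieces has a long history (see~\cite{Frederickson-1997}).
Proofs that a given number of pieces is too few are rare.
Only in 2024 did Demaine, Kamata, and Uehara~\cite{Demaine-2024} show that three unflipped polygonal pieces cannot form both a square and an equilateral triangle.

Bosboom et al.~\cite{Bosboom-2016} began the study of the computational problem.
They proved that minimizing the number of pieces is NP-hard, even approximately and even for simple orthogonal polygons, and left open whether the existence of a $k$-piece dissection is decidable.
As stressed in~\cite{Demaine-2024}, no algorithm was known even for $k = 2$.
The obstacle is that a single cut may have arbitrarily many edges.
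For instance, a staircase with $2m-1$ edges cuts an $m \times 2(m+1)$ rectangle into two pieces that form an $(m+1) \times 2m$ rectangle.

The closest algorithmic results require the two pieces to be congruent to each other.
Eriksson~\cite{Eriksson-1996} studied splitting a polygon into two congruent pieces, and Rote~\cite{Rote-1997} showed that here too the size of the cut is not bounded by a function of the number of vertices.
El-Khechen et al.~\cite{ElKhechen-2008} gave a polynomial-time algorithm for the mirror-congruent case.
For unrestricted pieces, the matching diagrams of~\cite{Demaine-2024} follow chains of glued edges to obtain necessary conditions, but do not give a decision procedure.

Here we give such a procedure for two pieces and all simple polygons with algebraic coordinates (Theorem~\ref{thm:algorithm}).
Its running time is pseudopolynomial for integer coordinates, and thus polynomial for polyominoes given by their boundary words.
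Pieces may be arbitrary Jordan regions, as in~\cite{Bosboom-2016}, and the allowed motions may be translations, rigid motions, or all isometries.
We also prove that curved cuts never help, and bound the number of edges needed (Theorem~\ref{thm:edges}).
We do not obtain time polynomial in the bit length of the coordinates, and we do not treat input polygons with holes.

The approach comes from Winslow's algorithm for tiling the plane with a translated polyomino~\cite{Winslow-2015}, which in turn draws on Galil and Seiferas~\cite{Galil-1978}.
The key idea there is that a stretch of boundary matched in two overlapping ways must be periodic, and that the period controls what else can be matched.
In a two-piece dissection, the boundary of one piece is matched against the other twice, once in each polygon.
We show that the two matchings share only one arc (Lemma~\ref{lem:normal}), and extract periods from the overlap (Lemma~\ref{lem:periods}).
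A period repeated many times without crossing itself must be thin, and this forces the two polygons to be nearly congruent (Lemma~\ref{lem:repetitions}).
So the number of repetitions is bounded, and what remains is a search over a constant number of real parameters.

\section{Definitions}
\label{sec:definitions}

\subsection{Curves and pieces}

An \emph{arc} is a homeomorphic image of $[0,1]$, and an \emph{open arc} is an arc with its two ends removed.
A \emph{disk} is a simple closed curve together with its inside.
A \emph{polygon} is a disk bounded by finitely many line segments.

A \emph{crosscut} of a polygon is an open arc in its interior with both ends on its boundary.
A crosscut divides the polygon into two disks, whose counterclockwise boundaries traverse the crosscut in opposite directions.

A \emph{piece} is a disk with zero or more \emph{holes} (finitely many disjoint interiors of disks) removed, such that the result has connected interior and is the closure of its interior.
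This includes the Jordan regions with holes of~\cite{Bosboom-2016}.
The notation $X = A \sqcup B$ means that $X = A \cup B$ and the interiors of $A$ and $B$ are disjoint.

\subsection{Dissections}

Fix a group $G$ of \emph{motions}: the translations, the orientation-preserving isometries, or all isometries of the plane.
Two sets are \emph{congruent} provided a motion maps one onto the other.
A \emph{two-piece dissection} of polygons $P$ and $Q$ consists of pieces $A, B$ and motions $g_A, g_B$ with $P = A \sqcup B$ and $Q = g_A A \sqcup g_B B$.

Congruent polygons always have a two-piece dissection, and polygons of different areas never do.
Both cases are easy to recognize, so \emph{from now on $P$ and $Q$ have equal area and are not congruent}.

\subsection{Parameters}

Let $n$ be the total number of vertices of $P$ and $Q$, and let $\Delta$ be the diameter of $P$.
The \emph{defect} of the pair is
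\[ \delta = \min_{g \in G} \Area(P \SymDiff gQ), \]
where $\SymDiff$ is symmetric difference.
The minimum exists because the area is continuous in $g$ and constant outside a compact subset of $G$.
So $0 < \delta \leq 2\Delta^2$.
The indicator function of a set $X$ is written $\One_X$.

\section{The Structure of the Cut}
\label{sec:structure}

We first show that each polygon is divided by one cut, and that the two cuts have at most one open arc in common.

\begin{lemma}
\label{lem:crosscut}
Both pieces of a two-piece dissection of $P$ and $Q$ are disks.
Moreover, if a polygon $X$ equals $A \sqcup B$ for disks $A$ and $B$, then $A$ and $B$ are the two sides of a crosscut of $X$.
\end{lemma}

\begin{proof}
Suppose the piece $A$ has a hole.
Since $P$ is a disk, the hole lies in $P$ and is covered by $B$.
The interior of $B$ is connected and avoids $A$, so it lies in the hole.
Thus $P$ is the disk bounded by the outer boundary of $A$.
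Likewise $Q$ is the disk bounded by the outer boundary of $g_A A$.
So $P$ and $Q$ are congruent, a contradiction.

Now let $X = A \sqcup B$ with $A$ and $B$ disks.
Neither disk contains $\partial X$, since it would then equal $X$.
So $\partial A$ contains more than one point of $\partial X$, but is not contained in $\partial X$.
Any component $\gamma$ of $\partial A \setminus \partial X$ is therefore a crosscut.
The interiors of $A$ and $B$ are connected and avoid $\gamma$, so each lies on one side of $\gamma$.
Since $A$ and $B$ cover $X$, they are the two sides.
\end{proof}

Replacing $Q$ by the copy $g_B^{-1}Q$ puts a dissection in the form
\[ P = A \sqcup B, \qquad Q = \psi A \sqcup B, \qquad \psi \in G. \]
We use this form throughout Sections~\ref{sec:structure} and~\ref{sec:bound}.
Since $P \neq Q$, we have $\psi A \neq A$.
Let $\gamma$ and $\gamma'$ be the crosscuts of $P$ and $Q$, both contained in $\partial B$, and define
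\[ \tau = \gamma \cap \gamma', \qquad \kappa = \partial A \setminus \tau, \qquad \kappa' = \partial(\psi A) \setminus \tau. \]

\begin{definition}
A \emph{seam} is a union of three sets, each a point or an arc of $\partial P$ or of $\partial Q$.
A dissection is \emph{normal} provided $\tau$ is empty or an open arc, and $\kappa$ and $\kappa'$ are seams with at most $2n$ edges each.
\end{definition}

\begin{lemma}
\label{lem:normal}
Every two-piece dissection is normal, possibly after exchanging the roles of $A$ and $B$.
\end{lemma}

\begin{proof}
\textbf{A point on both boundaries.}
If $\psi$ is a rotation, let $\rho$ be the distance to its center.
Otherwise $\psi$ maps some line to itself, and we let $\rho$ be the distance to this line.
In both cases $\rho$ is $\psi$-invariant and has no local maximum in the plane.

By invariance, $\rho$ has the same maximum on $P$ as on $Q$, and this maximum is attained only on their boundaries.
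A point of a piece attaining it therefore lies on the boundary of the polygon in both arrangements of the pieces.
Name the pieces so that $B$ has such a point.

\textbf{The common arc.}
The arcs $\beta = \partial B \setminus \gamma \subseteq \partial P$ and $\beta' = \partial B \setminus \gamma' \subseteq \partial Q$ now intersect.
So their union is connected, and its complement $\tau$ in $\partial B$ is empty or an open arc.

The set $\kappa$ consists of the arc $\partial A \setminus \gamma$ of $\partial P$ and the at most two components of $\gamma \setminus \tau$, whose closures lie in $\beta' \subseteq \partial Q$.
If $P$ and $Q$ have $n_P$ and $n_Q$ vertices, then $\kappa$ has at most $(n_P+1) + 2(n_Q+1) \leq 2n$ edges.
The argument for $\kappa'$ is symmetric.
\end{proof}

Fix a normal dissection, and let
\[ D = \psi^{-1}\tau, \qquad K = \partial A \setminus D = \psi^{-1}\kappa', \qquad F_j = \tau \cap \psi\tau \cap \dots \cap \psi^j\tau. \]
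Then $D$ and $\tau$ are two occurrences of one curve on $\partial A$, like two occurrences of a factor in a boundary word.
Both $A$ and $\psi A$ lie on the side of $\tau$ opposite to $B$.
So the map $\psi : D \to \tau$ preserves the direction of travel along $\partial A$ if $\psi$ preserves orientation, and reverses it otherwise.

A point of $\partial A$ can be moved by $\psi^{-1}$, staying on $\partial A$, until it reaches $\kappa$.
The points that have not reached $\kappa$ after $N$ steps form $F_N$.
The other points are exactly those of the form $\psi^j x$ with $0 \leq j \leq N$, $x \in \kappa$, and $x, \psi x, \dots, \psi^{j-1}x \notin K$.
Hence
\begin{equation}
\label{eq:gamma}
\partial A \setminus F_N = \Gamma_N, \qquad \text{where} \quad
\Gamma_N = \bigcup_{j=0}^{N} \Bigl( \psi^j\kappa \setminus \bigcup_{i=0}^{j-1} \psi^i\kappa' \Bigr).
\end{equation}
The set $\Gamma_N$ is determined by $\psi$ and two seams, so it remains to control $F_N$.
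If $\tau$ is empty, then so is $F_N$.
For the rest of this section and in Lemmas~\ref{lem:periods} and~\ref{lem:repetitions}, assume that $\tau$ is not empty.

\begin{lemma}
\label{lem:reversing}
Suppose $\psi$ reverses orientation.
Then either $F_1$ is empty, or $\psi$ is a reflection and $F_1 = F_2 = \cdots$ is a $\psi$-invariant open arc whose ends are exchanged by $\psi$.
\end{lemma}

\begin{proof}
Extend $\psi : D \to \tau$ to a direction-reversing homeomorphism $h$ of $\partial A$.
Such a homeomorphism has exactly two fixed points, and exchanges the two arcs between them.
Note that $F_1 = \psi(D \cap \tau)$.

If $D$ contains neither fixed point, then $D$ and $\tau = hD$ are disjoint and $F_1$ is empty.
Otherwise $\psi$ has a fixed point, and so is a reflection.
If $D$ contains both fixed points, then it contains an arc $S$ joining them.
Then $\partial A = S \cup \psi S$ and $\psi A = A$, a contradiction.

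So suppose $D$ contains exactly one fixed point.
Then $D$ and $\tau$ both contain this point and both avoid the other, so $D \cap \tau$ is an open arc.
Since $\psi^2$ is the identity, this open arc is $\psi$-invariant and equals $F_j$ for all $j \geq 1$.
Its direction is reversed by $\psi$, so its ends are exchanged.
\end{proof}

\begin{lemma}
\label{lem:preserving}
Suppose $\psi$ preserves orientation.
Then $F_j$ is empty for some $j$, and $A$ is a polygon.
\end{lemma}

\begin{proof}
The second claim follows from the first, since by~(\ref{eq:gamma}) the simple closed curve $\partial A$ then lies in finitely many segments.
The first claim is clear for translations, as $\tau$ is bounded.
So let $\psi$ be a rotation with center $c$.

\textbf{The center is not in the closure of $\tau$.}
Otherwise $c$ is also in the closure of $D$, which thus contains an arc $S$ leaving $c$ along $\partial A$.
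The arc $\psi S$ leaves $c$ along $\partial A$ in the same direction.
For small $\varepsilon > 0$, the two arcs have the same first point at distance $\varepsilon$ from $c$.
This is a second fixed point of $\psi$, which is impossible.

\textbf{Infinite order.}
Suppose no $F_j$ is empty.
By compactness, some point has its whole backward orbit in the closure of $\tau$.
This orbit is dense in a circle about $c$.
So $\partial A$ contains the circle and hence equals it, giving $\psi A = A$, a contradiction.

\textbf{Finite order.}
Suppose $\psi$ has order $m$ and $F_{m-1}$ is not empty.
Then $D$ contains an orbit of $m$ points, which divides $\partial A$ into $m$ directed arcs.
One of them, starting at a point $x$, contains $K$.
Let $S_j$ be the arc starting at $\psi^j x$, for $1 \leq j \leq m$.
For $j < m$ we have $S_j \subseteq D$, and so $\psi S_j = S_{j+1}$.
Thus $\partial A = S_1 \cup \psi S_1 \cup \dots \cup \psi^{m-1}S_1$, and again $\psi A = A$.
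\end{proof}

\section{A Bound on the Number of Edges}
\label{sec:bound}

We now make Lemma~\ref{lem:preserving} quantitative.
Suppose $\psi$ preserves orientation, and parametrize the polygonal curve $\partial A$ by arc length, identifying it with $\mathbb{R}/L\mathbb{Z}$.
On the closure of $D$, the motion $\psi$ agrees with a shift $h$ of $\mathbb{R}/L\mathbb{Z}$.
By Lemma~\ref{lem:preserving}, every orbit of $h$ visits $K$ at bounded intervals.
Let $r$ be the longest \emph{return time}: the largest integer for which there are points $y_j = h^j y_0$ with $y_0, y_r \in K$ and $y_1, \dots, y_{r-1} \notin K$.
No $r$ consecutive points of an orbit lie in $D$, so $F_{r-1}$ is empty.

The next lemma plays the role of Lemma~4 of~\cite{Winslow-2015}: from two overlapping occurrences it produces periods $T_0$ and $T_1$.
Its analysis of return times is of the kind used for the three gap theorem~\cite{Slater-1967}.

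\begin{lemma}
\label{lem:periods}
For one of the two directions of $\partial A$, there exist an integer $b \geq 1$ and arcs $T_0, T_1$ of $\partial A$ such that:
\begin{enumerate}
\item Each $T_i$ has at most $2n$ edges, and $\psi^b$ maps its first point to its last point.
\item As sums of directed arcs, $\psi^{b-1}\kappa = K - T_0 + T_1$.
\item Each $T_i$ has at least $r/4$ pairwise disjoint images under powers of $\psi$, all contained in $\partial A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell$ be the length of $K$, and let $b \geq 1$ be least such that $h^bK$ meets $K$.
Then $h^b$ is a shift by some $d$ with $|d| \leq \ell$.
Choose the direction and origin so that $d \geq 0$ and $K = [0, \ell]$.
If $d = 0$, then the pairwise disjoint arcs $K, hK, \dots, h^{b-1}K$ cover $\partial A$, since every orbit visits $K$.
This is impossible, so $d > 0$.
Let $T_0 = [0, d]$ and $T_1 = [\ell, \ell+d]$.

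\textbf{Claims (1) and (2).}
We have $hK = \kappa$, and $h^jK, h^{-j}K \subseteq D$ for $0 < j < b$.
So
\begin{equation}
\label{eq:towers}
h^{j+1}K = \psi^{j}\kappa \quad \text{and} \quad h^{-j}K = \psi^{-j}K \qquad \text{for } 0 \leq j < b.
\end{equation}
In particular $\psi^{b-1}\kappa = [d, \ell+d]$, which is claim~(2).
Since $T_0 \subseteq K$ and $T_1 \subseteq \psi^{b-1}\kappa$, each has at most $2n$ edges.
The points $0$ and $\ell$ lie in the closure of $D$, and their next $b-1$ images under $h$ lie in $D$.
So $\psi^b$ maps them to $d$ and $\ell+d$, which completes claim~(1).

\textbf{Claim (3) when $r \leq 4b$.}
Each of the two families in~(\ref{eq:towers}) consists of $b$ pairwise disjoint arcs.
They contain $b \geq r/4$ disjoint images of $T_1$ and of $T_0$, respectively.

\textbf{Claim (3) when $r > 4b$.}
Since $d \leq \ell$, an arc of length $d$ with both ends outside $K$ avoids $K$.
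So
\[ [y_j, y_j + 2d] \text{ avoids } K \qquad \text{for } 0 < j < r-2b, \]
because $y_j$, $y_{j+b}$, and $y_{j+2b}$ are outside $K$.
In particular $D$ is longer than $2d$, so $T_1$ and $[-d, 0]$ lie in the closure of $D$.

As $y_0 \in K$ and $y_0 + d \notin K$, we have $T_1 \subseteq [y_0, y_0+2d]$.
Hence $h^jT_1$ avoids $K$ for $0 < j < r-2b$, and $\psi^jT_1 = h^jT_1$ for $0 \leq j < r-2b$.
The same argument run backward from $y_r$ shows that $h^{-j}[-d, 0]$ avoids $K$ for $0 < j < r-2b$.
Also $h^{-j}T_0 \subseteq D$ for $0 < j < b$, and $h^{-b}T_0 = [-d, 0]$.
So $\psi^{-j}T_0 = h^{-j}T_0$ for $0 \leq j < r-2b$.

Suppose an arc of length $d$ meets its image under $h^j$, where $0 < j < r-2b$.
Then $h^j$ is a shift by some $e \in [-d, d]$.
If $e \leq 0$, then $h^jT_1$ contains the point $\ell \in K$, which was just excluded.
If $e > 0$, then $j \geq b$ by the choice of $b$, and $h^{j-b}$ is a shift by $e-d \in [-d, 0]$.
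By the previous case this forces $j = b$.

So the images $h^jT_1$ with $0 \leq j < r-2b$ and $\lfloor j/b \rfloor$ even are pairwise disjoint, as are the corresponding images $h^{-j}T_0$.
There are at least $(r-2b)/2 > r/4$ such values of $j$.
\end{proof}

An arc that avoids a slightly rotated copy of itself is thin, in the following sense.
The argument is familiar from horizontal chord theorems (see~\cite{Hopf-1937}).

\begin{lemma}
\label{lem:chord}
Let $\chi$ be a rotation about $c$ by an angle $t \in (0, \pi]$, and let $T$ be a polygonal arc disjoint from $\chi T$.
Let $C$ be a circle about $c$, and let $p, q$ be points of $T \cap C$ that are consecutive along $T$.
Then $\angle pcq < t$.
\end{lemma}

\begin{proof}
Otherwise both arcs of $C$ between $p$ and $q$ have angle at least $t$.
Since $T$ and $\chi T$ are disjoint, the points $p, \chi p, q, \chi q$ are distinct, and they appear on $C$ in this cyclic order.
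The part of $T$ between $p$ and $q$ lies on one side of $C$, and its image under $\chi$ lies on the same side.
Two arcs on the same side of a circle with alternating ends must meet, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:repetitions}
If $\psi$ preserves orientation, then $r \leq 1300\, n^2\Delta^2/\delta$.
\end{lemma}

\begin{proof}
Since $\Delta^2/\delta \geq 1/2$, we may assume $r > 4$.
Let $f = \One_A - \One_{\psi A}$.
Almost everywhere $f = \One_P - \One_Q$, so $\int |f| \geq \delta$.
We bound this integral from above, one $\psi$-invariant line or circle at a time.

\textbf{Translations.}
Let $\psi$ be a translation of length $t$.
The points $y_1, \dots, y_r$ of $A$ are successive translates, so $t \leq \Delta/(r-1)$.
Consider a line parallel to the translation that avoids all vertices.
The integral of $f$ over an interval of this line is the difference of the integrals of $\One_A$ over two intervals of length $t$, and so has absolute value at most $t$.
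The edges of $P$ and $Q$ divide the support of $f$ on the line into at most $n$ intervals on which $f$ is constant.
So $|f|$ has integral at most $nt$ along the line.
The lines meeting $A$ fill a strip of width at most $\Delta$.
Thus $\delta \leq nt\Delta$ and $r \leq 1 + n\Delta^2/\delta$.

\textbf{Rotations: the periods are thin.}
Let $\psi$ be a rotation about $c$, and let $R$ be the largest distance from $c$ to a point of $A$.
Seen from $c$, the set $A$ lies within an angle of at most $2\pi\Delta/R$.
This is trivial if $R \leq \Delta$, and otherwise the angle is at most $2\arcsin(\Delta/R)$.
Let
\[ M = \lceil r/4 \rceil \geq 2, \qquad \theta = \frac{2\pi\Delta}{R(M-1)}. \]

Take $b$, $T_0$, $T_1$ from Lemma~\ref{lem:periods}.
Among $M$ disjoint images of $T_i$ in $A$, two have first points whose angle at $c$ is at most $\theta$.
So $T_i$ is disjoint from its image under a rotation about $c$ by at most $\theta$.
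By Lemma~\ref{lem:chord}, consecutive intersections of $T_i$ with any circle about $c$ are at angle less than $\theta$.

An arc with $2n$ edges meets a circle in at most $4n$ points.
The ends of $T_0$ lie on a common circle about $c$, and $\psi^b$ maps one to the other.
So $\psi^b$ is a rotation by at most $4n\theta$.

\textbf{Rotations: one circle.}
Let $C$ be a circle about $c$ that meets $A$.
Excluding finitely many radii, assume that $C$ is tangent to no edge of $A$, and avoids the vertices of $A$ and the ends of $K$, $\kappa$, $T_0$, and $T_1$.
For a directed curve $S$, let $[S]$ be the formal sum of the points of $S \cap C$, with sign $+$ where $S$ crosses outward and $-$ where it crosses inward.
For a suitable direction of $C$, the jumps of $\One_A$ along $C$ are given by $[\partial A]$.
Since $\psi D = \tau$ as directed curves, the jumps of $f$ are given by
\[ J = [\partial A] - \psi[\partial A] = [\kappa] - \psi[K]. \]
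By claim~(2) of Lemma~\ref{lem:periods},
\[ \psi^{b-1}J = \bigl([K] - \psi^b[K]\bigr) - [T_0] + [T_1]. \]

The first term is a sum of at most $4n$ differences $p-q$ of points at angle at most $4n\theta$.
Both ends of $T_i$ lie on the same side of $C$, so its crossings are even in number and alternate in sign.
Thus $[T_i]$ is a sum of at most $2n$ differences of points at angle at most $\theta$.

Each difference $p-q$ gives the jumps of $\pm\One_I$, where $I$ is the shorter arc of $C$ between $p$ and $q$.
So almost everywhere on $C$ we have $f = a + f_0$, where $a$ is a constant and
\[ \int_C |f_0| \leq (16n^2 + 4n)\theta R \leq 24n^2\theta R. \]
Since $\psi$ preserves $C$, we have $\int_C f = 0$.
So $\int_C |a| \leq \int_C |f_0|$, and $\int_C |f| \leq 48n^2\theta R$.

\textbf{Rotations: all circles.}
The function $f$ vanishes on circles about $c$ that avoid $A$, and the radii of the others fill an interval of length at most $\Delta$.
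So
\[ \delta \leq 48n^2\theta R\Delta = \frac{96\pi n^2\Delta^2}{M-1}. \]
Hence $r \leq 4M \leq 4 + 384\pi n^2\Delta^2/\delta \leq 1300\, n^2\Delta^2/\delta$.
\end{proof}

When $\psi$ is a reflection, the open arc $F_1$ of Lemma~\ref{lem:reversing} is not determined by the seams and may be curved.
It can, however, be rerouted.

\begin{lemma}
\label{lem:reroute}
Let $\psi$ be a reflection and $\Gamma$ a polygonal arc with $m$ edges and ends $w \neq \psi w$.
Let $X = (\Int P \cap \Int Q) \setminus \Gamma$ and $\Omega = X \cap \psi X$.
Suppose there are an open arc $\lambda \subseteq \Omega$ from $w$ to $\psi w$ and disks $A_1, A_2, B$ with
\[ \partial A_1 = \Gamma \cup \lambda, \quad \partial A_2 = \psi\Gamma \cup \lambda, \quad P = A_1 \sqcup B, \quad Q = A_2 \sqcup B. \]
Then $P = A^* \sqcup B^*$ and $Q = \psi A^* \sqcup B^*$ for polygons $A^*, B^*$ with $O((n+m)^2)$ edges.
They can be constructed from $P$, $Q$, $\psi$, and $\Gamma$ with polynomially many arithmetic operations and comparisons.
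\end{lemma}

\begin{proof}
\textbf{A symmetric path.}
Take the lines supporting the edges of $P$, $Q$, and $\Gamma$, two lines through $w$, and the mirror images of all of these.
The set $\Omega$ is a union of bounded faces (vertices, open edges, and open cells) of their arrangement.
Place a node in each face contained in $\Omega$, at an average of at most three of its vertices.
Add nodes at $w$ and $\psi w$, and join the nodes of incident faces by segments.
This gives a plane graph of size $O((n+m)^2)$ drawn in $\Omega \cup \{w, \psi w\}$.

Since $\lambda$ exists, the graph has a simple path from $w$ to $\psi w$.
Follow any such path until it first meets the axis of $\psi$, and continue along the mirror image of the part traversed.
Since $\psi\Omega = \Omega$, this yields a polygonal open arc $\lambda^* \subseteq \Omega$ from $w$ to $\psi w$ with $\psi\lambda^* = \lambda^*$.

\textbf{Exchanging the paths.}
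By Lemma~\ref{lem:crosscut}, $P$ and $Q$ are divided by crosscuts containing $\lambda$, whose remaining parts lie in $\Gamma$ and $\psi\Gamma$, respectively.
The set $\Omega$ is interior to both polygons and avoids $\Gamma \cup \psi\Gamma$.
So replacing $\lambda$ by $\lambda^*$ again gives crosscuts of $P$ and $Q$.
In both polygons, one side is bounded by $(\partial B \setminus \lambda) \cup \lambda^*$; call it $B^*$.
The other sides are bounded by $\Gamma \cup \lambda^*$ and by $\psi\Gamma \cup \lambda^* = \psi(\Gamma \cup \lambda^*)$.
\end{proof}

\begin{theorem}
\label{thm:edges}
If non-congruent polygons $P$ and $Q$ have a two-piece dissection, then they have one whose pieces are polygons with $O(n^3\Delta^2/\delta)$ edges.
If $G$ contains no reflections, then every two-piece dissection of $P$ and $Q$ has this form.
\end{theorem}

\begin{proof}
Take a dissection, normal by Lemma~\ref{lem:normal}.
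Since $B$ is bounded by part of $\partial A$ and an arc of $\partial P$, it suffices to consider $A$.
If $D \cap \tau$ is empty, then $\partial A = \kappa \cup K$ has at most $4n$ edges.
So assume it is not.

If $\psi$ preserves orientation, then $A$ is a polygon, and every vertex of $A$ in $\tau$ is the image under $\psi$ of a vertex of $A$.
So every vertex is $\psi^j x$ for some $j < r$ and some vertex $x \in \kappa$.
There are at most $(2n+1)r$ of these, and Lemma~\ref{lem:repetitions} gives the bound.

Otherwise $\psi$ is a reflection by Lemma~\ref{lem:reversing}.
Apply Lemma~\ref{lem:reroute} with $\lambda = D \cap \tau$ and $\Gamma = \kappa \cup K$.
Here $\lambda \subseteq \Omega$ because $\lambda$ is $\psi$-invariant, lies in both crosscuts, and avoids $\Gamma$.
\end{proof}

In the second statement, the linear dependence on $\Delta^2/\delta$ cannot be improved.
The two rectangles of the introduction have diameter $\Theta(m)$, and their polar moments about their centroids differ by $\Theta(m^3)$.
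So $\delta = \Omega(m)$ and $\Delta^2/\delta = O(m)$, while the staircase has $2m-1$ edges.

\section{An Algorithm for Finding a Dissection}
\label{sec:algorithm}

Theorem~\ref{thm:edges} reduces the problem to the first-order theory of the reals, but with two variables for every vertex of the cut.
Using~(\ref{eq:gamma}) instead needs only a constant number of variables.
We rely on two standard tools.

\begin{lemma}[Chapters 13 and 14 of~\cite{Basu-2006}]
\label{lem:real}
Consider $s$ integer polynomials of degree at most $d$ in a constant number of real variables, with coefficients of at most $\beta$ bits.
\begin{enumerate}
\item In $(sd\beta)^{O(1)}$ time one can compute a set of points that realizes every realizable vector of signs of the polynomials.
The coordinates of each point are given as rational functions of one real algebraic number, and the sign of any further integer polynomial at the point can be computed in polynomial time.
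\item Every first-order formula over these polynomials with a constant number of quantifiers is equivalent to a computable quantifier-free formula whose polynomials have degree $d^{O(1)}$ and coefficients of $\beta d^{O(1)}$ bits.
\end{enumerate}
Both computations remain possible, without these bounds, for real algebraic coefficients.
\end{lemma}

\begin{lemma}[see~\cite{Bjorner-1999}]
\label{lem:lines}
Consider two equally long lists of lines $a_ix + b_iy + c_i = 0$, each containing two non-parallel lines.
Suppose that every $2 \times 2$ determinant of vectors $(a_i, b_i)$, and every $3 \times 3$ determinant of vectors $(a_i, b_i, c_i)$, has the same sign for both lists.
Then a homeomorphism of the plane maps each line of the first list, and its positive side, onto the corresponding line and side of the second.
\end{lemma}

In this section $Q$ is again the input polygon, and $gQ$ is its copy in the position used in Section~\ref{sec:structure}.
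The algorithm needs a lower bound on the defect.

\begin{lemma}
\label{lem:gap}
If the vertices of $P$ and $Q$ lie in $\{0, \dots, W\}^2$ with $W \geq 2$, then $\delta \geq W^{-O(1)}$.
If they have real algebraic coordinates, then a positive rational lower bound on $\delta$ can be computed.
\end{lemma}

\begin{proof}
Let $E$ be the set of $\eta > 0$ such that, for every $g \in G$, the set $P \SymDiff gQ$ contains an open ball of radius $\eta$.
Then $\delta \geq \pi\eta^2$ for all $\eta \in E$.
For each $g$, some closed ball lies in the interior of one of $P$ and $gQ$ and avoids the other, and the same ball works for all nearby motions.
Outside a compact subset of $G$, the two polygons are disjoint.
So $E$ is an interval from $0$ to some $\eta_0 > 0$.

Represent a motion by an orthogonal matrix and a vector, and express membership in a polygon through a triangulation.
Then $E$ is defined by a first-order formula with a constant number of variables and quantifiers, and with polynomials of constant degree.
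So $\eta_0$ is computable by Lemma~\ref{lem:real}.
In the integer case the coefficients have $O(\log W)$ bits.
By the same lemma, $\eta_0$ is then a root of a non-zero integer polynomial whose coefficients have $O(\log W)$ bits.
Cauchy's root bound gives $\eta_0 \geq W^{-O(1)}$.
\end{proof}

\begin{lemma}
\label{lem:search}
Let $P$ and $Q$ have real algebraic coordinates.
Given an integer $N \geq 1300\, n^2\Delta^2/\delta$, one can find a two-piece dissection of $P$ and $Q$ or determine that none exists.
For vertices in $\{0, \dots, W\}^2$, this takes $(nN\log W)^{O(1)}$ time.
\end{lemma}

\begin{proof}
The algorithm divides a space of parameters into classes and tests one member of each class.

\textbf{Candidates.}
A \emph{candidate} $z$ consists of motions $g$ and $\psi$ and 13 points called \emph{marks}, and so has a constant number of real coordinates.
One mark is called $w$, and the others form six ordered pairs.
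An \emph{assignment} sends each pair to $\partial P$ or to $\partial(gQ)$.
If a pair lies on its assigned boundary, it describes the arc from its first mark to its second in the input order of the vertices, or a single point if the two coincide.
The first three pairs thus describe a seam $\kappa$, and the last three a seam $\kappa'$.
Let $\Gamma(z)$ be the set $\Gamma_N$ given by the formula in~(\ref{eq:gamma}).

\textbf{Classes.}
Fix triangulations of $P$ and $Q$.
Take the lines supporting the sides of the triangles of $P$ and $gQ$, and the horizontal and vertical lines through the marks.
Let $\mathcal{L}(z)$ be the list of images of these lines under $\psi^0, \psi^1, \dots, \psi^{N+1}$.
Since an orthogonal matrix is inverted by transposing it, the coefficients of these $O(nN)$ lines are polynomials of degree $O(N)$ in the coordinates of $z$.

Collect the determinants of Lemma~\ref{lem:lines} for $\mathcal{L}(z)$.
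Add the constantly many polynomials whose signs determine whether $g, \psi \in G$ and whether $\psi$ is a reflection.
This gives $O((nN)^3)$ polynomials of degree $O(N)$, with coefficients of $O(N + \log W)$ bits in the integer case.
Use Lemma~\ref{lem:real} to compute a \emph{sample} for each vector of signs, and keep the samples with $g, \psi \in G$.

\textbf{Testing a sample.}
For each sample $z$ and each of the $2^6$ assignments, check that the pairs lie on their assigned boundaries, and compute $\Gamma(z)$.
If $\Gamma(z)$ is a simple closed curve, let $A$ be the polygon it bounds.
If $\psi$ is a reflection and $\Gamma(z)$ is an arc from $w$ to $\psi w$, attempt the construction of Lemma~\ref{lem:reroute} for $P$ and $gQ$, and let $A$ be the resulting polygon $A^*$.
If no polygon $A$ is obtained, move on.

Now check that $A \subseteq P$, that $\psi A \subseteq gQ$, and that the closures of $P \setminus A$ and $gQ \setminus \psi A$ are one and the same polygon.
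If so, report the dissection.
Every point used in a test arises from $\psi$ and the lines of $\mathcal{L}(z)$ by a constant number of arithmetic operations.
So each test takes polynomial time by Lemma~\ref{lem:real}.

\textbf{Correctness.}
Anything reported has been checked to be a dissection.
Conversely, suppose a dissection exists, normal by Lemma~\ref{lem:normal}.
By~(\ref{eq:gamma}) and Lemmas~\ref{lem:reversing} and~\ref{lem:repetitions}, there are a candidate $z$ and an assignment for which one of the following holds:
\begin{enumerate}
\item[(a)] $\partial A = \Gamma(z)$.
\item[(b)] $\psi$ is a reflection, $\Gamma(z) \subseteq \partial A$, and $\lambda = \partial A \setminus \Gamma(z)$ is a $\psi$-invariant open arc from $w$ to $\psi w$ contained in both crosscuts.
\end{enumerate}

Let $z'$ be the sample with the same signs as $z$, with motions $g', \psi'$ and mark $w'$, and give it the same assignment.
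Let $H$ be the homeomorphism of Lemma~\ref{lem:lines} from $\mathcal{L}(z)$ to $\mathcal{L}(z')$.
For $0 \leq j \leq N+1$, it maps the images under $\psi^j$ of all triangles, vertices, and marks to their counterparts for $z'$.
Hence it does the same for the images of the two polygons and the two seams.
In particular,
\[ H(P) = P, \quad H(gQ) = g'Q, \quad H(\Gamma(z)) = \Gamma(z'), \quad H(\psi\Gamma(z)) = \psi'\Gamma(z'). \]
So $P = H(A) \sqcup H(B)$ and $g'Q = H(\psi A) \sqcup H(B)$.

In case~(a), the disks $H(A)$ and $H(\psi A)$ are bounded by $\Gamma(z')$ and $\psi'\Gamma(z')$.
So $H(\psi A) = \psi'H(A)$, and $z'$ passes the test.

In case~(b), $\psi'$ is a reflection and $\Gamma(z')$ is an arc from $w'$ to $\psi'w'$.
The set $\Omega$ of Lemma~\ref{lem:reroute} for $z$ contains $\lambda$, and $H$ maps it onto the corresponding set for $z'$.
So the hypothesis of that lemma holds for $z'$, with the open arc $H(\lambda)$ and the disks $H(A)$, $H(\psi A)$, and $H(B)$.
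Its construction succeeds, and $z'$ passes the test.
\end{proof}

Lemma~\ref{lem:gap} supplies a valid $N$.
For integer coordinates $\Delta^2 \leq 2W^2$, so $N = n^2W^{O(1)}$ suffices.
A polyomino with perimeter $p$ can be placed so that $W \leq p$.
This proves the main result.

\begin{theorem}
\label{thm:algorithm}
Let the allowed motions be the translations, the rigid motions, or all isometries.
It is decidable whether two simple polygons with real algebraic coordinates have a two-piece dissection, and one can be computed if it exists.
For $n$ vertices in $\{0, \dots, W\}^2$, this takes $(nW)^{O(1)}$ time.
For simply connected polyominoes, it takes time polynomial in the perimeter.
\end{theorem}

\end{document}
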